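# Exact Relations between the Optimized Vogel-Fulcher and Power-Law Fits in Spin-Glasses and the Origin of the Boundary $E_a/k_BT_0\approx1$

Claude

*Autonomous unpublished manuscript*

## Abstract

The frequency-dependent freezing temperature of a spin-glass (SG) is usually fitted both to the Vogel-Fulcher law (VFL) and to the power law (PL). By optimizing the two fits for seventeen systems, Roy-Chowdhury, Seehra and Thota found that $T_0<T_{SG}$ in every case and that $E_a/k_BT_0=1$ separates canonical from cluster SG. They left the justification of this boundary open. Here both findings are derived from the least-squares conditions, for frequency windows of finite width. The ordering $T_0<T_{SG}$ is proved for data with arbitrary scatter, under two conditions that can be checked on the VFL fit alone. For data obeying either law, $E_a/k_BT_0$ is shown to be an explicit function of the dynamical exponent $z\nu$ and of the Mydosh parameter $\Omega$ at a frequency inside the window. It equals 1 at $\Omega=\ln10/[2z\nu(2z\nu+1)]$, which is the customary divider 0.01 when $z\nu=7.3$. The effect of scatter on this relation is bounded. The accompanying relation $T_{SG}-T_0\simeq E_a/(4k_Bz\nu)$ reproduces all eighteen published entries within 5%, whereas the earlier estimate errs by factors of up to 25. It also follows that a material obeying the PL can be placed in either class by the choice of measuring frequencies.

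## 1. Introduction

In a spin-glass, the peak of the *ac* susceptibility moves to a higher temperature $T_f$ as the frequency $f$ is raised. The shift is measured by the Mydosh parameter [1], used here in its differential form:

$$\Omega=\frac{d\ln T_f}{d\log_{10}f},\qquad \omega\equiv\frac{\Omega}{\ln 10}.\tag{1}$$

Values below about 0.01 are associated with canonical SG and larger values with cluster SG. With $\tau=1/2\pi f$, the same data are fitted to the VFL,

$$\tau=\tau_0\exp[E_a/k_B(T_f-T_0)],\tag{2}$$

and to the PL,

$$\tau=\tau_0^*\,[(T_f-T_{SG})/T_{SG}]^{-z\nu}.\tag{3}$$

Roy-Chowdhury, Seehra and Thota [2] fixed $T_0$ and $T_{SG}$ by maximizing the adjusted $R^2$ of the linearized plots. They observed that $E_a/k_BT_0<1$ in canonical SG, that $E_a/k_BT_0>1$ in cluster SG, and that $T_0<T_{SG}$ throughout. They estimated $T_{SG}-T_0$ by assigning fixed values to $\ln(\tau/\tau_0)$ and $\ln(\tau/\tau_0^*)$, and they asked for a theory of the boundary. The ratio is still in use, with conflicting readings. A value of 3.22 was recently taken to establish a cluster SG [3], while another study quotes 2–3 as the canonical range [4].

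The closest theoretical work is that of Souletie and Tholence [5], who showed that the VFL can be adjusted to imitate the PL near a chosen temperature. Matching slope and curvature at one point gives $T_f-T_0=2(T_f-T_{SG})$, and hence $E_a/k_B=4z\nu(T_{SG}-T_0)$. This local matching is not claimed as new. The near-equivalence of shifted power transformations is also familiar in statistics [6], and the dependence of fit parameters on the data range has been noted for structural glasses [7]. Local matching, however, does not control two separate least-squares fits to scattered points spread over several decades. To my knowledge that problem has not been treated.

Let the measured $T_f$ span the window $[T_{\min},T_{\max}]$, and define

$$Q=\frac{E_a}{4k_B\,z\nu\,(T_{SG}-T_0)},\qquad \Delta=\ln\frac{T_{\max}-T_{SG}}{T_{\min}-T_{SG}}.\tag{4}$$

For PL data $\Delta=\ln(f_{\max}/f_{\min})/z\nu$, which is about 1 for three decades and $z\nu=7$. Four results are proved in Section 3.

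**(A)** For any data, $T_0<T_{SG}$, provided that the quality of the VFL fit rises steadily up to its optimum and $T_{\max}-T_0\le3(T_{\min}-T_0)$.

**(B)** If the data obey either law and the other law is fitted, then for any spacing and range of frequencies $T_0<T_{SG}$ and

$$1<Q<\cosh^2(\Delta/4),\tag{5}$$

$$\tau_{\min}<\tau_0\,e^{2z\nu}<\tau_{\max}.\tag{6}$$

If $T_0>0$, there is also a frequency inside the window at which

$$\frac{E_a}{k_BT_0}=\frac{4(z\nu)^2\,\omega}{1-2z\nu\,\omega}.\tag{7}$$

**(C)** For PL data with $\Delta\le1.92$, the VFL optimum is unique. For logarithmically spaced frequencies it has a closed form.

**(D)** For scattered data, Eq. (7) has an exact counterpart in which the factor 2 is replaced by a number $\theta$. The departure of $\theta$ from 2 is bounded in terms of $R^2$ and $\Delta$.

## 2. Examples of various spin-glasses

Table 1 tests Eqs. (5)–(7) on the eighteen parameter sets of Ref. [2]. Its new entries are arithmetic on the published parameters, and no data were refitted. The tabulated two-frequency $\Omega$ has been used in place of Eq. (1), so the test of Eq. (7) is approximate. There are three findings.

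- All values of $Q$ lie between 0.997 and 1.046. The estimate of $T_{SG}-T_0$ in Ref. [2] ranges from 0.04 to 2.3 times the fitted value.
- Although $\tau_0$ spans nearly fifteen decades, $\tau_0e^{2z\nu}$ always lies between 0.047 and 34 ms. This corresponds to 5 Hz–3.4 kHz, the usual range of *ac* susceptometers.
- Equation (7) puts all eighteen entries on the observed side of 1, and reproduces fourteen of them to about 12% or better.

### 2.1. Canonical spin-glasses

**2.1.1. AuMn and CuMn:** The fitted gaps $T_{SG}-T_0$ are 0.3 and 0.6 K. Setting $Q=1$ gives 0.31 and 0.61 K, against the earlier estimates of 0.10 and 0.14 K. Equation (7) works well for CuMn but gives 0.63 instead of 0.98 for AuMn. In AuMn the gap is only three times the 0.1 K precision of the quoted temperatures. Section 3.5 shows that such imprecision affects Eq. (7) at first order and $Q$ only at second order.

**2.1.2. CaSrFeRuO$_6$ and IrMnGa:** These have nearly the same $\Omega$ (0.009 and 0.01), yet their ratios are 0.05 and 1.27. The second value led Ref. [2] to reclassify IrMnGa as a cluster SG. With $z\nu=2.0$ and 8.7, Eq. (7) gives 0.06 and 1.42. The exponent thus accounts for the difference.

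### 2.2. Cluster spin-glasses

**2.2.1. Cr$_{0.5}$Fe$_{0.5}$Ga and ScEr:** Both have $\Omega=0.045$, but their ratios are 1.04 and 30.8. With $z\nu=3.5$ and 13.5, Eq. (7) gives 1.11 and 30.2.

**2.2.2. GdSrCoMnO$_6$:** A recent study [8] reports $\Omega=0.09$, $z\nu=0.67$, $E_a/k_B=1.96$ K and $T_0=27.45$ K. The ratio 0.071 is canonical by the rule of Ref. [2], although $\Omega$ is far into the cluster range. Equation (7) gives 0.074. This example is only indicative, since its frequencies span just a factor of two.

## 3. Interpretation

### 3.1. Notation and least-squares conditions

Write $T=T_f$, $y=\ln\tau$, $E=E_a/k_B$ and $D=T_{SG}-T_0$. The data contain at least three distinct temperatures. The mean over the data is $\langle\cdot\rangle$, the root mean square is $\|\cdot\|$, and the standard deviation is $\sigma$. Two functions are orthogonal if their product has zero mean.

For a trial temperature $c<T_{\min}$, put

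$$g=\frac1{T-c},\qquad l=\ln g,\qquad R_V(c)=\mathrm{corr}(y,g),\qquad R_P(c)=\mathrm{corr}(y,l).$$

Both correlations are positive when $\tau$ falls with $T$. The adjusted $R^2$ increases with $R^2$, so the procedure of Ref. [2] maximizes $R_V$ at $T_0$ and $R_P$ at $T_{SG}$.

Since $\partial_cl=g$ and $\partial_cg=g^2$, the conditions for a stationary point are as follows:

- the PL residual is orthogonal to $1,l,g$, evaluated at $c=T_{SG}$;
- the VFL residual is orthogonal to $1,g,g^2$, evaluated at $c=T_0$.

Let $q=(g-g_1)(g-g_2)$ be the monic quadratic orthogonal to $1$ and $g$. Its zeros $g_1<g_2$ lie inside the range of $g$. Square brackets after a function denote divided differences [9]. Subtracting from a function $F$ its chord through $g_1$ and $g_2$ gives the first identity below, and differentiating $R_V$ gives the second:

$$\langle Fq\rangle=\langle q^2F[g_1,g_2,g]\rangle,\qquad R_V'=\frac{\langle yq\rangle}{\sigma(y)\sigma(g)}.\tag{8}$$

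In particular, $\langle Fq\rangle>0$ for strictly convex $F$. For the logarithm,

$$I\equiv\ln[g_1,g_2]=\int_0^\infty\!\frac{dt}{(g_1+t)(g_2+t)},\qquad K(g)\equiv-\ln[g_1,g_2,g]=\int_0^\infty\!\frac{dt}{(g+t)(g_1+t)(g_2+t)}.\tag{9}$$

When $D>0$, it is convenient to use

$$w=\frac{2D}{T-T_0}-1,\qquad \ell=\ln\frac{D}{T-T_{SG}},\qquad\text{so that}\qquad w=\tanh(\ell/2).\tag{10}$$

Up to additive constants, the PL is $y=z\nu\,\ell$ and the VFL is $y=2Qz\nu\,w$. The window has length $\Delta$ in $\ell$.

### 3.2. The ordering of $T_0$ and $T_{SG}$

**Result A.** *Suppose that $R_V(c)$ is positive and nondecreasing for $c\le T_0$, and that $T_{\max}-T_0\le3(T_{\min}-T_0)$. Then $R_P'(c)>0$ for all $c\le T_0$. Hence every maximum of $R_P$ lies above $T_0$.*

Nothing is assumed about the size of the residuals or the spacing of the points. For a window of 1 Hz–1 kHz on the fitted curve, the second hypothesis reads $\tau_0\le5\times10^{-6}$ s. This limit exceeds every $\tau_0$ in Ref. [2].

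*Proof.* The main step is to show that $C(c)=\mathrm{corr}(l,g)$, which is positive, strictly decreases for $c\le T_0$. For these $c$ the largest $g$ is at most three times the smallest.

First, $K<I^2$ throughout the window. By homogeneity take $g_2=1$ and $g_1=1-\delta$, so that $g\ge1/3$. Expanding Eq. (9) in $\delta$ and substituting $v=1/(1+t)$ gives

$$I^2=\sum_{n\ge0}\frac{2H_{n+1}}{n+2}\,\delta^n,\qquad K\le\sum_{n\ge0}\delta^n\int_0^1\frac{v^{n+1}\,dv}{1-2v/3},$$

where $H_n$ are the harmonic numbers. For $n=0$ the integral is $\frac94\ln3-\frac32<1$. For $n\ge1$ it is less than $3/(n+2)\le2H_{n+1}/(n+2)$. So $K<I^2$ term by term.

Next, $l$ minus its chord equals $-Kq$, and the chord has slope $I$. With $\mu=\langle g\rangle$,

$$\mathrm{cov}(l,g)-I\sigma(g)^2=-\langle(g-\mu)Kq\rangle\ge0.$$

The sign follows from Eq. (8), because $(g-\mu)K$ is a positive superposition of the concave functions $(g-\mu)/(g+t)$. The Cauchy-Schwarz inequality now gives $\sigma(l)^2/\sigma(g)^2\ge I^2>K$.

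The regression of $l$ on $g$ leaves a residual no larger than the chord does, so $(1-C^2)\sigma(l)^2\le\langle K^2q^2\rangle$. Also $\langle lq\rangle=-\langle Kq^2\rangle$. Differentiating $C$ therefore yields

$$\mathrm{cov}(l,g)\,\frac{C'}{C}=(1-C^2)\sigma(g)^2+\langle lq\rangle\le\left\langle Kq^2\left(K\frac{\sigma(g)^2}{\sigma(l)^2}-1\right)\right\rangle<0.$$

The rest is the monotone form of l'Hôpital's rule. Put $\Phi=\mathrm{cov}(y,l)/\sigma(y)$ and $S=\sigma(l)$, so that $R_P=\Phi/S$. Both $\Phi$ and $S$ vanish as $c\to-\infty$, and

$$\Phi'=\sigma(g)R_V,\qquad S'=\sigma(g)C>0.$$

Thus $R_P(c)$ is a weighted average of $R_V/C$ over $(-\infty,c)$. Since $R_V/C$ strictly increases, $R_P<R_V/C$. It follows that $R_P'=(S'/S)(R_V/C-R_P)>0$. ∎

### 3.3. Data obeying either law

**Result B.** *Suppose that the data lie on Eq. (2) or Eq. (3), with $E>0$ or $z\nu>0$ respectively, and that the other law is fitted at a stationary point of its $R^2$. Then $T_0<T_{SG}$, and Eqs. (5) and (6) hold. If $T_0>0$, Eq. (7) holds with the $\omega$ of the true curve at some point inside the window.*

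*Proof.* Let $y_P(T)$ and $y_V(T)$ be the two curves, and let $d=y_P-y_V$. The fitted slope, $E$ or $z\nu$, is positive because $y$ decreases with $T$.

The function $d$ has at least three zeros in the window, by the standard argument for Chebyshev systems [10]. Suppose it had at most two. Then some combination of the three functions orthogonal to the residual would change sign exactly where $d$ does, and vanish nowhere else. For a VFL fit this is a polynomial in $g$ of degree at most two. For a PL fit it is a constant, a linear function of $l$, or $e^l$ minus a chord. Its product with $d$ would have nonzero mean, which is a contradiction.

By Rolle's theorem, the slopes of the two curves agree at two temperatures $T'<T''$ between the outer zeros. With $X=T-T_0$, equality of slopes reads $z\nu X^2-EX+ED=0$. Its roots are the positive numbers $X'$ and $X''$, so

$$\frac{E}{z\nu}=X'+X'',\qquad D=\frac{X'X''}{X'+X''}>0.\tag{11}$$

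Consequently

$$Q=\frac{(X'+X'')^2}{4X'X''}=\cosh^2\!\left(\tfrac12\ln\frac{X''}{X'}\right),\qquad \left(\frac{X''}{X'}\right)^2=\frac{T''-T_{SG}}{T'-T_{SG}}<e^\Delta.$$

This proves Eq. (5).

At $\bar T=(T'+T'')/2$, Eq. (11) gives $\bar T-T_0=E/(2z\nu)$, so $y_V(\bar T)=\ln\tau_0+2z\nu$. This value lies strictly between the values of $y_V$ at the outer zeros, where $y_V$ coincides with the true curve. This proves Eq. (6).

The VFL curve has $\omega_V(T)=(T-T_0)^2/(ET)$. At $\bar T$,

$$4(z\nu)^2\omega_V=E/\bar T,\qquad 1-2z\nu\,\omega_V=T_0/\bar T.$$

Dividing these gives Eq. (7) for VFL data.

For PL data, note that $\omega_V$ increases with $T$ when $T_0>0$, and that it equals the PL value $\omega_P$ at $T'$ and $T''$. By continuity, $\omega_P$ takes the value $\omega_V(\bar T)$ somewhere between them. This proves Eq. (7) in the remaining case. ∎

### 3.4. Uniqueness and closed form of the optimum

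**Result C.** *For PL data, $R_V$ attains its maximum, and every stationary point satisfies*

$$2T_{SG}-T_{\max}<T_0<2T_{SG}-T_{\min}.\tag{12}$$

*If $\Delta\le1.92$, there is only one stationary point. If in addition the $\ln f_i$ are placed symmetrically about $\ln f_m$, then*

$$T_0=2T_{SG}-T_f(f_m),\qquad Q=\frac{\langle\ell\tanh(\ell/2)\rangle}{2\langle\tanh^2(\ell/2)\rangle}<1+\frac{\Delta^2}{48},\qquad \tau_0=\frac{e^{-2Qz\nu}}{2\pi f_m},\tag{13}$$

*where $\ell_i=\ln(f_m/f_i)/z\nu$. The ratio $E_a/k_BT_0$ then equals $Q$ times the right side of Eq. (7) at $f_m$.*

*Proof.* Up to a constant, $y=z\nu\{\ln g-\ln(1-(T_{SG}-c)g)\}$. This is convex in $g$ where $c<2T_{SG}-T$ and concave where $c>2T_{SG}-T$. By Eq. (8), $R_V$ rises below the interval (12) and falls above it. This proves the first statement.

At a stationary point, $R_V''$ has the sign of $\partial_c\langle yq\rangle$. Write $y=\text{const}+Eg+r$, with $r$ orthogonal to quadratics in $g$. The function $\partial_cq$ is a cubic with leading coefficient 2. Differentiating $\langle q\rangle=\langle gq\rangle=0$ gives $\langle\partial_cq\rangle=0$ and $\langle g\,\partial_cq\rangle=-\langle q^2\rangle$. Moreover,

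$$\langle rg^3\rangle=\langle(r-r(g_1))(g-g_2)q\rangle=\langle q^2\,r[g_1,g]\rangle.$$

Therefore

$$\partial_c\langle yq\rangle=2\langle rg^3\rangle-E\langle q^2\rangle=\langle q^2\,(2y[g_1,g]-3E)\rangle,\tag{14}$$

and either zero of $q$ may serve as $g_1$. In the variables (10), with $\ell_1$ the position of that zero,

$$y[g_1,g]=\frac{E}{Q}\,\frac{(\ell-\ell_1)/2}{\sinh((\ell-\ell_1)/2)}\cosh\frac\ell2\cosh\frac{\ell_1}2<E\cosh\frac\ell2\cosh\frac{\ell_1}2,$$

since $Q>1$.

By Eq. (12) the window is $-A\le\ell\le B$, with $A,B>0$ and $A+B=\Delta$. Take $A\le B$, the other case being its mirror image. At least one zero of $q$ has $|\ell_1|\le A$. Otherwise both would exceed $A$. Since $d^3\ell/dw^3>0$, we would then have

$$\ell[w_1,w_2,w]>\ell[w_A,0,-w_A]=0,\qquad w_A=\tanh(A/2),$$

at every data point, which contradicts $\langle yq\rangle=0$.

Using this zero, the product of hyperbolic cosines is at most $\cosh(A/2)\cosh(B/2)\le\cosh(\Delta/2)<3/2$. Hence Eq. (14) is negative. Every stationary point is a strict maximum, so there is only one.

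For symmetric frequencies, choose $T_0$ as in Eq. (13). The values of $w$ are then symmetric about zero, $q$ is even in $w$, and $y-\langle y\rangle=z\nu\,\ell$ is odd. Thus $\langle yq\rangle=0$, and this $T_0$ is the optimum.

The regression slope of $\ell$ on $w$ is $2Q$, and the intercept at $w=-1$ gives $\tau_0$. The bound on $Q$ follows from $x\coth x<1+x^2/3$ with $x\le\Delta/4$. The formula for the ratio follows from $E=4Qz\nu D$ and $D=T_f(f_m)-T_{SG}=z\nu\,\omega\,T_f(f_m)$. ∎

### 3.5. Data with scatter

Let $h_k$ be the norm of the monic orthogonal polynomial of degree $k$ in $\ell$ over the data. Put $\eta=\sqrt{1-R_P^2}/R_P$. Let $w_0$ be the minimum of $|w|$ over the window. It vanishes when the window contains the point where $T-T_0=2(T-T_{SG})$.

**Result D.** *Take arbitrary data and any trial values $0<T_0<T_{SG}<T_{\min}$ with $R_V,R_P>0$. There is a temperature in the window at which*

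$$Q(1-w^2)=\frac{R_V}{R_P},\qquad \frac{E_a}{k_BT_0}=\frac{R_V}{R_P}\,\frac{(\theta z\nu)^2\omega_P}{1-\theta z\nu\,\omega_P},\qquad\theta=\frac2{1-w}.\tag{15}$$

*If both fits are stationary, then $|w|\le w_0+\Delta/2$ at that temperature, where*

$$\frac{w_0}{2+w_0\Delta}\le\eta\,\frac{h_1}{h_2}\sinh\Delta.\tag{16}$$

*In the limit $\Delta\to0$, with the relative spacing of the points fixed, the sharp bound is*

$$|w|\le\tfrac23\,\eta\Lambda\,|1+3w|,\qquad\Lambda=h_1h_3/h_2^2.\tag{17}$$

*Proof of Eq. (15).* The two fitted lines have standard deviations $R_P\sigma(y)=z\nu\,\sigma(\ell)$ and $R_V\sigma(y)=2Qz\nu\,\sigma(w)$. A variance is half the mean squared difference over pairs of points. Hence $\sigma(w)/\sigma(\ell)$ lies between the extreme values of $dw/d\ell=(1-w^2)/2$, and equals this derivative somewhere in the window. This gives the first identity.

That identity can be written $E=(R_V/R_P)\,z\nu\,\theta^2(T-T_{SG})$, where $\theta=(T-T_0)/(T-T_{SG})$. Substituting $T-T_{SG}=z\nu\,\omega_PT$ gives the second. The bound $|w|\le w_0+\Delta/2$ holds because $dw/d\ell\le1/2$.

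*Proof of Eq. (16).* Write $y=\text{const}+z\nu(\ell+r)$. The residual $r$ is orthogonal to $U=\mathrm{span}(1,\ell,e^\ell)$ and has norm $\eta h_1$. The VFL condition $\langle yq\rangle=0$ gives $\langle\ell q\rangle=-\langle rq\rangle$. Therefore

$$|\langle\ell q\rangle|\le\eta h_1\,\mathrm{dist}(q,U),\tag{18}$$

with equality when $r$ lies along the part of $q$ orthogonal to $U$.

Rescale $q$ to $(w-w_1)(w-w_2)$, and put $P=(\ell-\ell_1)(\ell-\ell_2)$. Regarding $w$ as a function of $\ell$, define

$$p=w[\ell_1,\ell]\,w[\ell_2,\ell]>0,\qquad j=-\,w[\ell_1,\ell_2,\ell]/w[\ell_1,\ell_2].$$

Then $q=pP$, and $\ell$ minus its chord in $w$ equals $jP$. Hence $\langle\ell q\rangle=\langle jPq\rangle$. Three estimates are needed, and we may assume $w_0>0$.

(i) *The factor $j$.* Suppose that $w\le-w_0$ on the window. The other sign follows because $w$ is odd in $\ell$. Then $w''=-ww'\ge w_0w'>0$.

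Order the three arguments as $s_1\le s_2\le s_3$, and let $J=w[s_1,s_2,s_3]$. By the Hermite-Genocchi formula [9], $2J$ is the average of $w''$ over convex combinations of the $s_i$. Since $w'$ increases, its average over these combinations is at least its average over $(s_1,s_2)$. Hence $2J\ge w_0\,w[s_1,s_2]$, and

$$w[\ell_1,\ell_2]\le w[s_2,s_3]=w[s_1,s_2]+(s_3-s_1)J\le(2/w_0+\Delta)J.$$

So $j$ has one sign, and $|j|\ge w_0/(2+w_0\Delta)$.

(ii) *The overlap of $P$ and $q$.* Suppose two functions have a positive ratio that varies by a factor of at most $e^{2\Delta}$. After suitable scaling, their relative difference is at most $\tanh\Delta$ at every point. The angle between them therefore has sine at most $\tanh\Delta$ and cosine at least $1/\cosh\Delta$.

Because $|w''|\le w'$, each factor of $p$ has logarithmic derivative at most 1 in magnitude. Thus $\langle Pq\rangle\ge\|P\|\,\|q\|/\cosh\Delta\ge h_2\|q\|/\cosh\Delta$.

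(iii) *The distance from $q$ to $U$.* Put $G=e^\ell$, and form $K$ of Eq. (9) with the nodes $G_i=e^{\ell_i}$. The function $u=K(G)(G-G_1)(G-G_2)$ is a chord minus $\ln G$, so it belongs to $U$. Since $w=(G-1)/(G+1)$,

$$u/q\propto K(G)(1+G)^2.$$

By Eq. (9), $-1<d\ln K/d\ell<0$, so $|d\ln(u/q)/d\ell|<2$. The observation in (ii) gives $\mathrm{dist}(q,U)\le\|q\|\tanh\Delta$.

Inserting (i)–(iii) in Eq. (18) proves Eq. (16).

*Proof of Eq. (17).* As $\Delta\to0$, we have $j\to w/2$ and $d\ln K/d\ell\to-2/3$. Hence $d\ln(u/q)/d\ell\to w+1/3$. On the scale of the window, $U$ tends to the quadratics in $\ell$, and $P$ tends to the monic orthogonal quadratic. Therefore

$$\langle\ell q\rangle=\tfrac12wp\,h_2^2+O(\Delta^5),\qquad \mathrm{dist}(q,U)=p\,|w+\tfrac13|\,h_3+O(\Delta^4).$$

Equation (18) then becomes Eq. (17). ∎

For $N$ equally spaced points, $\Lambda^2=\frac{27}{28}(N^2-9)/(N^2-4)<1$. With $R_P^2=0.997$, Eq. (17) confines $\theta$ to the range 1.93–2.09.

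Equation (15) also gives the inequality $T_{SG}-T_0<(R_P/R_V)\,E_a/(4k_Bz\nu)$ for any data. It shows that an error in $w$ enters $Q$ quadratically but enters $\theta$ linearly. This explains why $Q\simeq1$ is the most accurate of the relations in Table 1.

### 3.6. The boundary near $E_a/k_BT_0=1$

Equation (7) increases with $\omega$ and equals 1 at

$$\Omega_c=\frac{\ln10}{2z\nu\,(2z\nu+1)}.\tag{19}$$

The rule of Ref. [2] is therefore a Mydosh criterion with a threshold that depends on the exponent. The threshold is 0.032 for $z\nu=4$, 0.010 for $z\nu=7.3$, and 0.004 for $z\nu=12$. The median exponent in Table 1 is 7.6, for which $\Omega=0.01$ corresponds to $E_a/k_BT_0=1.07$. This is why the empirical boundary appeared near unity.

For PL data, Eq. (7) can also be written

$$\frac{E_a}{k_BT_0}=\frac{4z\nu\,\epsilon}{1-\epsilon},\qquad\epsilon=(2\pi f\tau_0^*)^{1/z\nu},\tag{20}$$

for some $f$ in the window. By Eq. (12), the condition $T_0>0$ is met whenever $2\pi f_{\max}\tau_0^*<1$. The ratio is below 1 for every window lying below

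$$f_c=\left[2\pi\tau_0^*\,(1+4z\nu)^{z\nu}\right]^{-1},\tag{21}$$

and above 1 for every such window lying above $f_c$.

Thus $\tau_0^*$ and $z\nu$, which separately showed no pattern in Ref. [2], jointly decide the classification. A single-spin time $\tau_0^*=10^{-13}$ s with $z\nu=7$ gives $f_c\approx90$ Hz, in the middle of the usual range. The parameters of Ref. [2] give $f_c\approx1.9$ kHz for canonical AuMn and 1.1 kHz for the cluster SG Cr$_{0.5}$Fe$_{0.5}$Ga.

If the PL holds, then, $E_a/k_BT_0$ is not a material constant. If the VFL holds instead, Eq. (6) forces the fitted $z\nu$ to drift as the window moves.

## 4. Concluding Remarks

The two regularities reported in Ref. [2] follow from the geometry of the two fits. Under the hypotheses of Result A, $T_0<T_{SG}$ holds for any data, so it is not evidence of a particular freezing mechanism. The boundary $E_a/k_BT_0=1$ is the curve (19), and it agrees with $\Omega=0.01$ only for $z\nu$ near 7. A reported value of $E_a/k_BT_0$ should therefore be accompanied by $z\nu$ and the frequency range. Equations (5) and (6) offer quick checks on whether two published fits are mutually consistent.

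Three limits should be noted. Result A does not cover VFL scans with a secondary peak below $T_0$, or windows wider than the stated factor of 3. The finite-window bound (16) has a generous constant, and Eq. (18) should be evaluated directly when a tight bound is needed. Finally, the divider $\Omega\approx0.01$ itself remains empirical, since nothing here derives it from cluster sizes or interactions.

**Table 1:** Tests of Eqs. (5)–(7). The columns $\Omega$, $z\nu$, "fit" and "est." are from Ref. [2]. Here $D=T_{SG}-T_0$ is in K, and "ratio" is $E_a/k_BT_0$.

| Compound | $\Omega$ | $z\nu$ | $D$, fit | $D$, est. [2] | $E_a/4k_Bz\nu$ (K) | Ratio, fit | Ratio, Eq. (7) | $\tau_0e^{2z\nu}$ (ms) |
|---|---|---|---|---|---|---|---|---|
| AuMn | 0.006 | 7.6 | 0.3 | 0.10 | 0.31 | 0.98 | 0.63 | 0.068 |
| CuMn | 0.008 | 6.8 | 0.6 | 0.14 | 0.61 | 0.62 | 0.67 | 0.71 |
| Na$_{0.7}$MnO$_2$ | 0.005 | 6.0 | 0.5 | 0.02 | 0.51 | 0.32 | 0.32 | 2.1 |
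| CaSrFeRuO$_6$ | 0.009 | 2.0 | 0.4 | 0.17 | 0.41 | 0.05 | 0.06 | 0.11 |
| LiFeSnO$_4$-HT | 0.009 | 2.8 | 0.5 | 0.28 | 0.51 | 0.27 | 0.13 | 0.097 |
| IrMnGa | 0.01 | 8.7 | 2.5 | 0.39 | 2.51 | 1.27 | 1.42 | 34 |
| PrRhSn$_3$ | 0.043 | 4.7 | 0.4 | 0.35 | 0.40 | 1.97 | 2.00 | 0.047 |
| Cr$_{0.5}$Fe$_{0.5}$Ga | 0.045 | 3.5 | 1.2 | 0.85 | 1.23 | 1.04 | 1.11 | 0.12 |
| Zn$_3$V$_3$O$_8$ | 0.033 | 5.2 | 0.3 | 0.29 | 0.30 | 1.91 | 1.82 | 0.53 |
| ZnTiCoO$_4$ ($\chi'$) | 0.033 | 11.1 | 2.3 | 3.76 | 2.32 | 9.45 | 10.4 | 9.2 |
| ZnTiCoO$_4$ ($\chi''$) | 0.026 | 11.8 | 2.0 | 3.20 | 2.01 | 8.72 | 8.57 | 2.8 |
| Co$_2$RuO$_4$ | 0.018 | 8.5 | 1.0 | 0.95 | 1.01 | 2.55 | 2.61 | 15 |
| Pr$_4$Ni$_3$O$_8$ | 0.066 | 3.4 | 8.0 | 5.55 | 8.24 | 1.67 | 1.65 | 4.0 |
| $\beta$-MoCl$_4$ | 0.021 | 10.4 | 0.5 | 0.60 | 0.50 | 4.84 | 4.87 | 0.11 |
| Zn$_{0.5}$Ni$_{0.5}$Fe$_2$O$_4$ | 0.030 | 7.6 | 20.0 | 27.3 | 20.1 | 3.46 | 3.75 | 0.20 |
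| LiFeSnO$_4$-LT | 0.017 | 19.2 | 2.3 | 4.78 | 2.31 | 14.0 | 15.2 | 0.38 |
| ScEr | 0.045 | 13.5 | 0.9 | 2.07 | 0.91 | 30.8 | 30.2 | 0.34 |
| ScDy | 0.076 | 10.4 | 1.0 | 1.91 | 1.05 | 22.9 | 46 | 7.5 |
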